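# Global minimality and sharp stability of all monotone equilibria of the Vlasov–Manev system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemou, Méhats and Rigault proved orbital stability for the ground states of the Vlasov–Manev system that minimize the energy under two constraints. We prove it for every bounded, compactly supported steady state that is a nonincreasing function of the particle energy. Each such state is, up to symmetries, the unique *global* minimizer of the Hamiltonian among its rearrangements, and it satisfies a global coercivity inequality with the optimal exponent. We also determine exactly which rearrangement classes contain such a state. The results hold for all finite sums of attractive kernels $|x|^{-\lambda}$, $0<\lambda\le 2$, in every dimension $d\ge3$.

## 1. Introduction

### Setting

Let $d\ge3$ and consider
$$\partial_tf+v\cdot\nabla_xf-\nabla\phi_f\cdot\nabla_vf=0,\qquad \phi_f=-K*\rho_f,\qquad \rho_f=\int f\,dv. \tag{1}$$
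The kernel is a finite sum
$$K(x)=\sum_i a_i|x|^{-\lambda_i},\qquad a_i>0,\qquad 0<\lambda_1<\lambda_2<\dots\le2 .$$
Let $\kappa\ge0$ be the coefficient of $|x|^{-2}$. The *pure case* is $\lambda_1=2$, that is, $K=\kappa|x|^{-2}$. For $d=3$ this family contains the Vlasov–Poisson, Poisson–Manev and pure Manev systems.

Put
$$T(f)=\tfrac12\int|v|^2f,\qquad W(f)=\tfrac12\iint K(x-y)\rho_f(x)\rho_f(y)\,dx\,dy,\qquad H=T-W.$$
The quadratic form $W$ is nonnegative also on signed functions. We write $\|g\|_{\rm kin}=\int(1+|v|^2)|g|$, $p=d/(d-2)$, and $\omega(s)=\min(s,s^2)$. The decreasing rearrangement of $f\ge0$ on $(0,\infty)$ is $f^*$, and $f\sim g$ means $f^*=g^*$. Recall that $\|f^*-g^*\|_s\le\|f-g\|_s$ for $s\ge1$.

If $\lambda_1<2$, the symmetry group $\mathcal G$ consists of the translations $f^\gamma=f(x+z,v)$. In the pure case it consists of the maps $f^\gamma=f(\sigma x+z,v/\sigma)$, $\sigma>0$, which multiply $T$, $W$ and $H$ by $\sigma^2$.

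**Definition.** A *monotone equilibrium* is a nonzero, bounded, compactly supported function
$$Q=F(e),\qquad e(x,v)=\tfrac12|v|^2+\phi_Q(x),$$
where $F:\mathbb R\to[0,\infty)$ is nonincreasing.

We assume no continuity, strict monotonicity, symmetry or smallness. Given $Q$, set $A(f)=\int e\,(f-Q)$. Expanding $W$ gives
$$H(f)-H(Q)=A(f)-W(f-Q). \tag{2}$$
For $f\sim Q$ both $A(f)$ and $W(f-Q)$ are nonnegative. The stability problem is to show that the first dominates the second.

### Previous results

*Vlasov–Manev.* Lemou, Méhats and Rigault [1] construct ground states by minimizing under a mass constraint and one Casimir constraint $\int j(f)$. Here $j$ is $C^2$ and strictly convex, with growth exponents greater than $3$. In the Poisson–Manev case they impose a sufficient subcriticality condition. They prove orbital stability of these states by compactness, without a rate [1, Theorem 1.3], and uniqueness among equimeasurable ground states [1, Lemma 1.2]. These ground states are monotone equilibria [1, Theorem 1.1(iii)]. I know of no stability theorem for other Vlasov–Manev equilibria.

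*Vlasov–Poisson, $d=3$.* Lemou, Méhats and Raphaël [2] prove stability when $F$ is continuous, and is $C^1$ with $F'<0$ below the cut-off energy. They show that $Q$ is a *local* minimizer among its rearrangements, using an Antonov-type inequality based on the Poisson equation. Lemou [3] obtains a quantitative $L^1$ estimate near $Q$, and Iacobelli [4] studies local uniqueness. Rigault [5] extends [2] to the relativistic Vlasov–Poisson system.

*Fluid models.* For uniqueness and stability with Riesz interactions, see [6, 7, 8].

### Results

Constants $c,C,\eta_0>0$ depend only on $d$, $K$ and $Q$.

**Theorem 1 (global coercivity).** *Let $Q$ be a monotone equilibrium. For every $f\sim Q$ with $T(f)<\infty$ there is $\gamma\in\mathcal G$ such that*
$$c\,A(f^\gamma)\le H(f^\gamma)-H(Q)\le A(f^\gamma),\qquad A(f^\gamma)\ge c\,\omega\big(\|f^\gamma-Q\|_{\rm kin}\big).$$
*In the pure case $H(Q)=0$. Hence in all cases the minimizers of $H$ on $\{f\sim Q,\ T(f)<\infty\}$ are exactly the functions $Q^\gamma$.*

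There is no assumption that $f$ is close to $Q$.

**Theorem 2 (general perturbations).** *Let $Q$ be a monotone equilibrium. Let $f\ge0$ satisfy $T(f)<\infty$ and*
$$\|f^*-Q^*\|_1+\|f^*-Q^*\|_p\le\eta_0. \tag{3}$$
*Then there is $\gamma\in\mathcal G$ such that*
$$c\,\omega\big(\|f^\gamma-Q\|_{\rm kin}\big)\le H(f^\gamma)-H(Q)+C\|f^*-Q^*\|_1 .$$

**Corollary (orbital stability).** *Let $f_0$ satisfy the hypotheses of Theorem 2. Let $f(t)$ be a solution of (1) with finite kinetic energy, $f(t)\sim f_0$ and $H(f(t))\le H(f_0)$. The following hold throughout its interval of existence.*

*(i) If $\lambda_1<2$, then*
$$\inf_z\|f(t,\cdot+z,\cdot)-Q\|_{\rm kin}\le C(\sqrt\varepsilon+\varepsilon),$$
*where $\varepsilon=(H(f_0)-H(Q))_++\|f_0^*-Q^*\|_1\le C\|f_0-Q\|_{\rm kin}$.*

*(ii) In the pure case,*
$$\inf_{\gamma\in\mathcal G}\|f(t)^\gamma-Q\|_{\rm kin}\le C\sqrt{\varepsilon(t)},\qquad \varepsilon(t)=\frac{H(f_0)_+}{T(f(t))}+\|f_0^*-Q^*\|_1 .$$

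The classical solutions considered in [1] have the required conservation properties. As in [1], we do not address the Cauchy problem.

Let $W_\circ$ denote $W$ for the kernel $|x|^{-2}$.

**Theorem 3 (classification).** *Let $f_0\ge0$ be bounded and nonzero, with $|\{f_0>0\}|<\infty$. Put*
$$\kappa_*=\inf\{T(f)/W_\circ(f):\ f\sim f_0,\ T(f)<\infty\}\in(0,\infty).$$
*If $\lambda_1<2$, a monotone equilibrium $Q\sim f_0$ exists if and only if $\kappa<\kappa_*$. In the pure case, one exists if and only if $\kappa=\kappa_*$. It is unique up to $\mathcal G$.*

**What is new.** For Vlasov–Manev, stability is extended from ground states to all monotone equilibria, with a rate. Theorem 3 gives a necessary and sufficient existence criterion. Since $\kappa_*(\theta f_0)=\kappa_*(f_0)/\theta$, it shows that every such profile $f_0^*$ occurs after multiplication by a constant. This includes profiles with jumps and plateaus, which the ground states of [1] cannot have. To my knowledge, global minimality, uniqueness in the whole rearrangement class and the global inequality of Theorem 1 are new even for Vlasov–Poisson.

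The exponent $2$ in $\omega$ is optimal. Let $M=\int Q$ and $f=Q(x,v-v_0)$. Then $H(f)-H(Q)=M|v_0|^2/2$, while comparing momenta gives $\|f(\cdot+z,\cdot)-Q\|_{\rm kin}\ge M|v_0|$. In the pure case a dilation replaces $v_0$ by $\sigma v_0$ in both relations.

**Method.** After symmetrization, we write the spatial density of each level set of $f$ as a superposition of uniform balls, labelled by mass. In the variables $r^{-2}$, where $r$ is the radius of a ball, the kinetic energy is convex and $W$ is concave. The equilibrium is a critical point, and so it is a global minimizer.

The labelling by mass is the height function of Delgadino, Yan and Yao [7]. Their interpolation is different, and it gives convexity only for pressure exponents at least $2$, whereas ours is $1+2/d<2$. Comparing with an arbitrary steady state through tangent inequalities is in the spirit of Calvez, Carrillo and Hoffmann [6].

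We use two standard inequalities [9]. The first is the Hardy–Littlewood–Sobolev (HLS) inequality. The second is Riesz's inequality: for a radial nonincreasing kernel $k\ge0$ and $g_1,g_2\ge0$, the integral $\iint k(x-y)g_1(x)g_2(y)$ does not decrease under symmetric decreasing rearrangement of $g_1$ and $g_2$.

## 2. Preliminaries

For $g\ge0$ and $V>0$, Hölder's inequality gives
$$\rho_g(x)\le CV^2\|g(x,\cdot)\|_p+V^{-2}\int|v|^2g\,dv.$$
Optimizing in $V$ and using Hölder in $x$ gives $\|\rho_g\|_{d/(d-1)}^2\le C\|g\|_pT(g)$. By HLS and $K\le C(1+|x|^{-2})$,
$$W_\circ(g)\le C\|g\|_pT(g),\qquad W(g)\le C\|g\|_1^2+C\|g\|_pT(g). \tag{4}$$

The next lemma is a quantitative bathtub principle; compare [3].

**Lemma 1.** *Let $Y\subset\mathbb R^d$ have finite measure, and let $Y^\star$ be the centred ball of the same measure.*

*(a) If $Y\subset B_L$ and $b\in\mathbb R$, then $|Y|^2\le C_L\int_Y\big||y|^2-b\big|\,dy$.*

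*(b) If $\psi(y)=\min(|y|^2,\ell^2)$ with $L\le\ell\le\infty$, then*
$$|(B_L\cap Y^\star)\setminus Y|^2\le C_L\Big(\int_Y\psi-\int_{Y^\star}\psi\Big).$$

*Proof.* (a) The set $\{y\in B_L:||y|^2-b|\le s\}$ has measure at most $C_L's$. Take $s=|Y|/(2C_L')$. The integrand then exceeds $s$ on at least half of $Y$.

(b) Let $Y^\star=B_r$ and $r'=\min(r,L)$. Then
$$\int_Y\psi-\int_{Y^\star}\psi=\int_{Y\triangle Y^\star}|\psi-\min(r^2,\ell^2)|\ge\int_{B_{r'}\setminus Y}(r'^2-|y|^2)\,dy.$$
Apply (a). ∎

Through Section 6, fix a monotone equilibrium $Q$. Write $\phi=\phi_Q$, $\rho=\rho_Q$, $q=\|Q\|_\infty$ and $m(\tau)=|\{Q>\tau\}|$.

The potential $\phi$ is bounded, continuous and negative. The open set $\{e<0\}$ is therefore unbounded, so $F$ must vanish at some negative energy. For $0<\tau<q$ put $e_\tau=\sup\{y:F(y)>\tau\}<0$. Up to a null set, $\{Q>\tau\}=\{e<e_\tau\}$. Hence
$$\rho=\int_0^q\bar\rho_\tau\,d\tau,\qquad \bar\rho_\tau=|B_1|\,\big(2(e_\tau-\phi)\big)_+^{d/2}. \tag{5}$$
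In particular, $\rho$ is a nondecreasing Lipschitz function of $U=-\phi$.

**Lemma 2.** *After a translation, $\rho$ and $U$ are radial and nonincreasing, and $\rho(0)-\rho(x)\le C|x|^{3/2}$.*

*Proof.* We use moving planes in the integral form of Chen, Li and Ou [10]. Let $\Sigma_s=\{x_1>s\}$, and let $x^s$ be the reflection of $x$ in $\partial\Sigma_s$. For $x\in\Sigma_s$,
$$U(x)-U(x^s)=\int_{\Sigma_s}[K(x-y)-K(x^s-y)]\,(\rho(y)-\rho(y^s))\,dy, \tag{6}$$
and the bracket is positive.

Let $N_s=\{x\in\Sigma_s:\rho(x)>\rho(x^s)\}$. This set lies in $\operatorname{supp}\rho$, and $U(x)>U(x^s)$ on it. Suppose $N_s\ne\emptyset$, and let $\delta=\sup_{N_s}(\rho(x)-\rho(x^s))>0$. By (6) and the Lipschitz dependence of $\rho$ on $U$,
$$\delta\le C\delta\sup_x\int_{N_s}K(x-y)\,dy.$$
Thus a nonempty $N_s$ has measure at least a fixed $c>0$.

The number $s_0=\sup\{s:N_s\ne\emptyset\}$ is finite. By continuity, $\rho(x)\le\rho(x^{s_0})$ on $\Sigma_{s_0}$. If this is not an identity, (6) gives $U(x)<U(x^{s_0})$ throughout $\Sigma_{s_0}$. Dominated convergence then gives $|N_s|\to0$ as $s\to s_0$. So $N_s$ is empty for all $s$ near $s_0$, a contradiction.

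Thus $\partial\Sigma_{s_0}$ is a plane of symmetry, and it contains the barycentre, which we move to $0$. This holds in every direction, so $\rho$ is radial. It is nonincreasing because $N_s=\emptyset$ for $s>0$. By (6), $U$ is also nonincreasing.

For $|x|\le1$ we have $\int_{B_L}|K(y+x)-K(y)|\,dy\le C_L|x|^{1/2}$. So $U$ and $\rho$ are locally $\frac12$-Hölder. Choose a radial $\zeta\in C_c^\infty$ with $\zeta(0)=\rho(0)$. Then $g=\rho-\zeta$ is even and compactly supported, with $|g(y)|\le C|y|^{1/2}$, and
$$K*g(x)-K*g(0)=\tfrac12\int[K(y+x)+K(y-x)-2K(y)]\,g(y)\,dy.$$
The region $|y|\le2|x|$ contributes $O(|x|^{d-3/2})$. On the rest of $\operatorname{supp}g$ the bracket is $O(|x|^2|y|^{-4})$, which contributes $O(|x|^{3/2})$. Since $K*\zeta$ is smooth and even, $U(0)-U(x)=O(|x|^{3/2})$. The same bound follows for $\rho$. ∎

From now on $Q$ is centred in this way. Fix $L$ with $\operatorname{supp}Q\subset B_L\times B_L$ and $L^2\ge4\|\phi\|_\infty$.

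It is useful to allow level sets that are not nested. A *configuration* is a measurable set $E\subset(0,q)\times\mathbb R^{2d}$ whose slices satisfy $|E_\tau|=m(\tau)$ for a.e. $\tau$, and for which
$$f_E=\int_0^q\mathbf 1_{E_\tau}\,d\tau$$
has finite kinetic energy. Let $\mathcal C$ be the set of these functions $f_E$. It contains every $f\sim Q$ with $T(f)<\infty$. The equilibrium corresponds to $\bar E_\tau=\{e<e_\tau\}$. Every $f\in\mathcal C$ satisfies
$$0\le f\le q,\qquad \int f=M,\qquad |A(f)-T(f)|\le C. \tag{7}$$
We shall prove Theorem 1 for all $f\in\mathcal C$.

**Lemma 3.** *For $f\in\mathcal C$ we have $A(f)\ge0$ and*
$$\|f-Q\|_{\rm kin}\le C\big(\sqrt{A(f)}+A(f)\big). \tag{8}$$
*If $\|f-Q\|_1$ is smaller than a fixed constant, then also*
$$W(f-Q)\le\tfrac12A(f)+C\|f-Q\|_1^2. \tag{9}$$

*Proof.* Let $f=f_E$. Since $|E_\tau|=|\bar E_\tau|$,
$$A(f)=\int_{E\triangle\bar E}|e-e_\tau|\,d\tau\,dx\,dv\ge0.$$
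Put $f_\infty=f\mathbf 1_{|v|\ge L}$ and $n(x)=\int_{|v|<L}|f-Q|\,dv$. For $|v|\ge L$ we have $e-e_\tau\ge|v|^2/4$, so $T(f_\infty)\le2A(f)$. Lemma 1(a) in $v$, followed by Cauchy–Schwarz in $\tau$, gives $\|n\|_2^2\le CA(f)$. Therefore
$$\|f-Q\|_1=2\int(Q-f)_+\le2\int_{B_L}n\le C\sqrt{A(f)}.$$
Together with the bound on $T(f_\infty)$, this gives (8).

Next, $W(f-Q)\le\iint K(x-y)n(x)n(y)+2W(f_\infty)$. In the first term use $K\le(K-k)_++k$ and Young's inequality. In the second use (4) and $f\le q$. This gives
$$W(f-Q)\le C\Big(\|(K-k)_+\|_1+\|f-Q\|_1^{1/p}\Big)A(f)+(k+C)\|f-Q\|_1^2 .$$
Taking $k$ large proves (9). ∎

## 3. The interaction of two balls

Let $\chi_r=\mathbf 1_{B_r}/|B_r|$. For $0<\lambda\le2$ define
$$I(r,s)=\iint\frac{\chi_r(x)\chi_s(y)}{|x-y|^\lambda}\,dx\,dy,\qquad P(R,S)=-\frac R\lambda\,\partial_RI(R,S).$$

**Lemma 4.** *The derivative defining $P$ exists. With $D=\max(R,S)$,*
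$$I(R,S)=P(R,S)+P(S,R),\qquad cR^2D^{-\lambda-2}\le P(R,S)\le CR^2D^{-\lambda-2}. \tag{10}$$
*For all $u,w>0$,*
$$\Delta:=P(R,S)u^\lambda+P(S,R)w^\lambda-I(R/u,S/w)\ge0. \tag{11}$$
*If $\lambda=2$, then $\Delta\ge cR^2S^2D^{-6}(u-w)^2$.*

*Proof.* Put $\nu=(d-\lambda)/2\ge\frac12$. The Fourier transform of $\chi_r$ is a constant times $(r|\xi|)^{-d/2}J_{d/2}(r|\xi|)$, so
$$I(r,s)=c\,(rs)^{-d/2}\int_0^\infty J_{d/2}(r\xi)J_{d/2}(s\xi)\,\xi^{\lambda-d-1}d\xi .$$
The Weber–Schafheitlin formula [11, 10.22.56] states that, for $0<r<s$ and $0<b<2a+1$,
$$\int_0^\infty J_a(r\xi)J_a(s\xi)\,\xi^{-b}d\xi=c_{a,b}\,r^as^{b-a-1}\,{}_2F_1\Big(a+\tfrac{1-b}2,\tfrac{1-b}2;a+1;\tfrac{r^2}{s^2}\Big).$$
Take $a=d/2$ and $b=d+1-\lambda$, and use Euler's integral [11, 15.6.1]:
$$I(r,s)=c's^{-\lambda}\,{}_2F_1\Big(\tfrac\lambda2,-\nu;\tfrac d2+1;\tfrac{r^2}{s^2}\Big)=c''s^{-\lambda}\int_0^1y^{\lambda/2-1}(1-y)^\nu\Big(1-\frac{r^2y}{s^2}\Big)^\nu dy .$$
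Substituting $y=s^2\theta^2$ gives, with $c_0>0$,
$$I(r,s)=c_0\int_0^\infty\lambda\theta^{\lambda-1}(1-r^2\theta^2)_+^\nu(1-s^2\theta^2)_+^\nu\,d\theta. \tag{12}$$
By symmetry and continuity, (12) holds for all $r,s>0$.

Let $X,Y$ be independent positive random variables with
$$\mathbb P(X>\theta)=(1-R^2\theta^2)_+^\nu,\qquad \mathbb P(Y>\theta)=(1-S^2\theta^2)_+^\nu.$$
Then (12) reads
$$I(R/u,S/w)=c_0\,\mathbb E\big[\min(uX,wY)^\lambda\big].$$
The variables are bounded and $X\ne Y$ almost surely. We may therefore differentiate in $u$ at $u=w=1$, and we obtain
$$P(R,S)=c_0\,\mathbb E[X^\lambda\mathbf 1_{X<Y}]=2\nu c_0R^2\int_0^{1/D}\theta^{\lambda+1}(1-R^2\theta^2)^{\nu-1}(1-S^2\theta^2)^\nu d\theta.$$
This gives the identity in (10). For the lower bound, restrict to $\theta<1/(2D)$. For the upper bound, use $(1-R^2\theta^2)^{\nu-1}\le(1-D^2\theta^2)^{-1/2}$.

Inequality (11) follows from
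$$\min(uX,wY)^\lambda\le(uX)^\lambda\mathbf 1_{X<Y}+(wY)^\lambda\mathbf 1_{Y<X}\quad\text{a.s.}$$

Finally let $\lambda=2$ and, by symmetry, $u\ge w$. Then $\Delta\ge c_0\,\mathbb E[(u^2X^2-w^2Y^2)_+\mathbf 1_{X<Y}]$. The pair $(X^2,Y^2)$ has density at least $cR^2S^2$ on the square $(0,(2D)^{-2})^2$. Moreover,
$$\int_0^b(u^2a-w^2b)_+\,da=\frac{b^2(u^2-w^2)^2}{2u^2}\ge\frac{b^2}2(u-w)^2 .$$
Integrating over $0<b<(2D)^{-2}$ finishes the proof. ∎

We write $I_i$, $P_i$, $\Delta_i$ when $\lambda=\lambda_i$.

## 4. Symmetric configurations

Call a configuration *symmetric* if
$$E_\tau=\{(x,v):|B_1||v|^d<\rho_\tau(x)\}$$
with each $\rho_\tau$ radial and nonincreasing. By (5) and Lemma 2, $\bar E$ is symmetric.

**Proposition 5.** *There is $\ell\in[L,\infty)$, depending only on $d$, $K$ and $Q$, with the following property. Let $E$ be a symmetric configuration, dilated suitably in the pure case. Put $f=f_E$ and $\mathcal D=H(f)-H(Q)$. Then $\mathcal D\ge0$ and*
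$$|E\triangle\bar E|^2\le C\mathcal D,\qquad W(f)\le C(1+\mathcal D),\qquad \int_{|x|>\ell}\rho_f\le C\mathcal D. \tag{13}$$
*In the pure case $H(Q)=0$.*

*Proof.* **Step 1: decomposition into balls.** Let
$$\Omega=\{\alpha=(\tau,\mu):0<\tau<q,\ 0<\mu<m(\tau)\},$$
so that $|\Omega|=M$. Define $h(\alpha)$ and $r(\alpha)$ in $(0,\infty)$ by
$$\int\min(\rho_\tau,h(\alpha))\,dx=\mu,\qquad |B_{r(\alpha)}|=|\{\rho_\tau>h(\alpha)\}|.$$
As a function of $\mu$, $h$ is the inverse of the concave function $h\mapsto\int_0^h|\{\rho_\tau>y\}|\,dy$. So it is convex, vanishes at $\mu=0$, and satisfies $\partial_\mu h=1/|B_r|$ a.e.

Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(y)=\frac12(y/|B_1|)^{2/d}$. Then $\Psi(y)$ is the integral of $|v|^2/2$ over the centred ball of volume $y$. The layer-cake formula and the substitution $y=h(\tau,\mu)$ give
$$\rho_\tau=\int_0^{m(\tau)}\chi_{r(\tau,\mu)}\,d\mu,\qquad T(f)=\int_0^q\!\!\int\Psi(\rho_\tau)\,dx\,d\tau=\int_\Omega\Psi'(h)\,d\alpha. \tag{14}$$
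Consequently
$$W(f)=\sum_i\frac{a_i}2\iint_{\Omega^2} I_i(r(\alpha),r(\beta))\,d\alpha\,d\beta. \tag{15}$$

Let $\bar h$ and $R\le L$ be the corresponding functions for $\bar E$, and put $u=R/r$. By Lemma 2,
$$\int_{\{R\le|x|\}}\frac{d\alpha}{|B_R|}=\rho(0)-\rho(x)\le C|x|^{3/2}.$$
Summing over dyadic ranges of $R$ gives $\int_\Omega R^{-d-1}<\infty$, and hence
$$\int_\Omega R^{-4}\,d\alpha<\infty. \tag{16}$$
Define $k_i(\alpha)=a_i\int_\Omega P_i(R(\alpha),R(\beta))\,d\beta$. By (10) and (16), $k_i\le CR^2$.

**Step 2: the kinetic energy.** We claim that
$$T(f)\ge\sum_i\frac{\lambda_i}2\int_\Omega k_iu^2\,d\alpha,\qquad\text{with equality for }E=\bar E. \tag{17}$$
Fix $\tau$. We have
$$h(\mu)=\int_0^\mu u^d\,\frac{d\mu'}{|B_R|},\qquad \bar h(\mu)=\int_0^\mu\frac{d\mu'}{|B_R|}.$$
Use Jensen's inequality for the power $d/2\ge1$, and the identity $\Psi'(y)/y=\frac d2\Psi''(y)$:
$$\Psi'(h(\mu))=\Psi'(\bar h(\mu))\Big(\frac{h(\mu)}{\bar h(\mu)}\Big)^{2/d}\ge\frac d2\,\Psi''(\bar h(\mu))\int_0^\mu u^2\,\frac{d\mu'}{|B_R|}.$$
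Equality holds if $u\equiv1$. Integrate in $\mu$ and exchange the integrals. With $R=R(\tau,\mu)$, the coefficient of $u(\tau,\mu)^2$ is
$$\begin{aligned}\frac d{2|B_R|}\int_\mu^{m(\tau)}\Psi''(\bar h(\mu'))\,d\mu'&=\frac d{2|B_R|}\int_{\bar h(\mu)}^\infty\Psi''(y)\,|\{\bar\rho_\tau>y\}|\,dy\\&=\frac d2\int\chi_R\,\big[\Psi'(\bar\rho_\tau)-\Psi'(\bar h(\mu))\big]dx.\end{aligned}$$
By continuity, $\bar h(\mu)=\bar\rho_\tau(R)$. By the equilibrium relation (5), $\Psi'(\bar\rho_\tau)=e_\tau-\phi$ on $\overline{B_R}$. So the coefficient equals
$$\frac d2\Big(\phi(R)-\int\chi_R\phi\Big)=\frac R2\,\frac{\partial}{\partial R}\int\chi_R\phi .$$
Finally, $\int\chi_R\phi=-\sum_ia_i\int_\Omega I_i(R,R(\beta))\,d\beta$, and (10) allows differentiation under the integral. The coefficient is therefore $\sum_i\frac{\lambda_i}2k_i(\alpha)$, which proves (17).

By (10) and (15), $W(Q)=\sum_i\int k_i$. In the pure case (17) then gives $H(Q)=0$.

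**Step 3: the deficit.** For $(\alpha,\beta)\in\Omega^2$, write $R,r,u$ for the values at $\alpha$, and $S,s,w$ for the values of the same functions at $\beta$. Put
$$\Gamma_i=\Big(1-\frac{\lambda_i}2\Big)I_i(R,S)+\frac{\lambda_i}2\big[P_i(R,S)u^2+P_i(S,R)w^2\big]-I_i(r,s). \tag{18}$$
Applying (15) and (17) to $E$ and to $\bar E$, and using (10), gives $\mathcal D\ge\sum_i\frac{a_i}2\iint\Gamma_i$. Also
$$\Gamma_i=P_i(R,S)G_i(u)+P_i(S,R)G_i(w)+\Delta_i,\qquad G_i(u)=1-\frac{\lambda_i}2+\frac{\lambda_i}2u^2-u^{\lambda_i}.$$
Concavity of $y\mapsto y^{\lambda_i/2}$ gives $G_i\ge0$. So every $\Gamma_i\ge0$ by Lemma 4, and
$$\mathcal D\ge\frac{a_1}2\iint\Gamma_1\ge0. \tag{19}$$

We now show that
$$\int_\Omega R^2(u-1)^2\,d\alpha\le C\mathcal D. \tag{20}$$

Suppose $\lambda_1<2$. Then $G_1$ vanishes on $[0,\infty)$ only at $1$, has $G_1''(1)>0$, and grows quadratically. Hence $G_1(u)\ge c(u-1)^2$. Since $P_1(R,S)\ge cR^2$, (20) follows.

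In the pure case, a dilation multiplies $u$ by an arbitrary positive constant. Choose it so that $1$ is a median of $u$ for the measure $R^2d\alpha$. This is the dilation in the statement. For each $\alpha$, the set of $\beta$ for which $1$ lies between $u$ and $w$ then carries at least half of that measure. By the last assertion of Lemma 4,
$$\int\Gamma_1\,d\beta\ge cR^2\int S^2(u-w)^2\,d\beta\ge c'R^2(u-1)^2 .$$
So (20) holds in this case too.

**Step 4: proof of (13).** We have $\|\chi_r-\chi_R\|_1=2(1-\min(u,1/u)^d)\le2d|u-1|$. By (14), (16), (20) and Cauchy–Schwarz,
$$|E\triangle\bar E|=\int_0^q\|\rho_\tau-\bar\rho_\tau\|_1\,d\tau\le2d\int_\Omega|u-1|\le C\sqrt{\mathcal D}.$$
By (11), (15) and (20),
$$W(f)\le\sum_i\int k_iu^{\lambda_i}\le C\int R^2(1+u^2)\le C(1+\mathcal D).$$

For the last estimate, (10) gives $I_1(R,S)\ge P_1(S,R)\ge cS^2$ and $I_1(r,s)\le Cr^{-\lambda_1}$. By (18),
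$$\int\Gamma_1\,d\beta\ge c\int S^2\Big(1-\frac{\lambda_1}2+\frac{\lambda_1}2w^2\Big)d\beta-Cr^{-\lambda_1}\ge c_1-Cr^{-\lambda_1}$$
with a fixed $c_1>0$. In the pure case the second inequality uses the median normalization. Choose $\ell\ge L$ with $C\ell^{-\lambda_1}\le c_1/2$. Then (19) gives $|\{\alpha:r(\alpha)>\ell\}|\le C\mathcal D$. By (14), this measure bounds $\int_{|x|>\ell}\rho_f$. ∎

## 5. Proof of Theorem 1

Let $f=f_E\in\mathcal C$. By (2) and (8), it suffices to find $\gamma$ with $A(f^\gamma)\le C(H(f^\gamma)-H(Q))$.

**Step 1: symmetrization.** Obtain $E'$ from $E$ by replacing each $v$-slice, at fixed $(\tau,x)$, by the centred ball of equal measure $\varrho_\tau(x)$. Obtain $E''$ from $E'$ by doing the same with each $x$-slice, at fixed $(\tau,v)$. The $x$-slices of $E'$ are superlevel sets of $\varrho_\tau$. So $E''$ is the symmetric configuration whose $\rho_\tau$ is the symmetric decreasing rearrangement of $\varrho_\tau$.

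Write $f'=f_{E'}$ and $f''=f_{E''}$. Then $\rho_{f'}=\rho_f$ and $T(f'')=T(f')\le T(f)$. Riesz's inequality, applied to each pair $\varrho_\tau,\varrho_{\tau'}$, gives $W(f'')\ge W(f)$.

These operations commute with dilations. In the pure case, dilate $E$ so that Proposition 5 applies to $E''$. Then
$$\mathcal D:=H(f)-H(Q)=[T(f)-T(f')]+[W(f'')-W(f)]+[H(f'')-H(Q)].$$
Each bracket is nonnegative, so each is at most $\mathcal D$.

**Step 2: choice of the centre.** With $\ell$ from Proposition 5, put $\Lambda=8\ell$ and
$$\psi(x)=\min(|x|^2,\ell^2),\qquad V(\varrho)=\iint\min(|x-y|^2,\Lambda^2)\,\varrho(x)\varrho(y)\,dx\,dy.$$
We extract a quadratic part from the kernel, following an idea of Yan and Yao [12]. For small $\epsilon>0$, the kernel $K-\epsilon(\Lambda^2-|x|^2)_+$ is nonnegative and radially nonincreasing. Riesz's inequality for this kernel gives
$$\tfrac\epsilon2\,[V(\rho_f)-V(\rho_{f''})]\le W(f'')-W(f)\le\mathcal D. \tag{21}$$
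The density $\rho_{f''}$ is radial. Separating the pairs in $B_\ell\times B_\ell$ from the others and using (13),
$$V(\rho_{f''})\le2M\int\psi\rho_{f''}+2M\Lambda^2\int_{|x|>\ell}\rho_{f''}\le2M\int\psi\rho_{f''}+C\mathcal D. \tag{22}$$

We claim that every density $\varrho\ge0$ of mass $M$ admits a point $z$ with
$$2M\int\psi(x-z)\varrho(x)\,dx\le V(\varrho). \tag{23}$$
If $V(\varrho)\ge2M^2\ell^2$, any $z$ works. Otherwise some $y$ satisfies $\int\min(|x-y|^2,\Lambda^2)\varrho(x)\,dx\le2M\ell^2$. Then $B(y,2\ell)$ carries mass at least $M/2$. Let $\varrho_1=\varrho\mathbf 1_{B(y,4\ell)}$ have mass $M-\delta$ and barycentre $z$. Count the pairs inside $B(y,4\ell)$, and the pairs with one point in $B(y,2\ell)$ and the other outside $B(y,4\ell)$. This gives
$$V(\varrho)\ge2(M-\delta)\int|x-z|^2\varrho_1+4M\delta\ell^2 .$$
Since $\psi\le\ell^2$, we also have
$$2M\int\psi(x-z)\varrho\le2(M-\delta)\int\psi(x-z)\varrho_1+2\delta M\ell^2+2M\delta\ell^2 .$$
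These two inequalities prove (23).

Translate $E$ so that (23) holds for $\rho_f$ with $z=0$. This changes neither $E''$ nor $\mathcal D$, and it completes the choice of $\gamma$. By (21)–(23),
$$\int\psi(x)\,(f'-f'')\,dx\,dv\le C\mathcal D. \tag{24}$$

**Step 3: the $L^1$ estimate.** Let $Z=(0,q)\times B_L\times B_L$, which contains $\bar E$. Apply Lemma 1(b) to the $v$-slices of $E$ with weight $|v|^2$, and to the $x$-slices of $E'$ with weight $\psi$. The right-hand side in that lemma is nonnegative for every slice. Cauchy–Schwarz in the remaining variables of $Z$ therefore gives
$$|(Z\cap E')\setminus E|^2\le C\,[T(f)-T(f')],\qquad |(Z\cap E'')\setminus E'|^2\le C\int\psi\,(f'-f'').$$
Both are at most $C\mathcal D$, by Step 1 and (24). So is $|\bar E\setminus E''|^2$, by (13). These three sets cover $\bar E\setminus E$. Hence
$$\|f-Q\|_1\le|E\triangle\bar E|=2|\bar E\setminus E|\le C\sqrt{\mathcal D}. \tag{25}$$

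**Step 4: conclusion.** By (25), there is a fixed $\mathcal D_0>0$ such that (9) applies whenever $\mathcal D\le\mathcal D_0$. In that case (2), (9) and (25) give $\mathcal D\ge\frac12A(f)-C\mathcal D$, as required.

If $\mathcal D>\mathcal D_0$, then (7) and (13) give
$$A(f)\le T(f)+C\le\mathcal D+W(f'')+C\le C(1+\mathcal D)\le C'\mathcal D.$$
This proves Theorem 1 for all $f\in\mathcal C$. ∎

## 6. Proofs of Theorem 2 and the Corollary

Let $m_f(\tau)=|\{f>\tau\}|$ and
$$\eta=\|f^*-Q^*\|_1=\int_0^\infty|m_f-m|\,d\tau.$$
Take $\eta_0<\min(1,M)$, so that $T(f)>0$.

For each $\tau>0$, remove from $\{f>\tau\}$ a set $S_\tau^-$ of measure $(m_f-m)_+$. Add a set
$$S_\tau^+\subset\{|v|^2/2\le T(f)\}\setminus\{f>\tau\}$$
of measure $(m-m_f)_+$. This is possible because the set on the right has infinite measure. Both choices can be made measurably in $\tau$, by intersecting with centred balls of $\mathbb R^{2d}$ of suitable, possibly infinite, radius.

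Put $g_\pm=\int_0^\infty\mathbf 1_{S_\tau^\pm}\,d\tau$. Then $g=f-g_-+g_+$ belongs to $\mathcal C$, and
$$\|g_-\|_1+\|g_+\|_1=\eta,\qquad T(g_+)\le\eta\,T(f),\qquad \|g_\pm\|_p\le C\eta_0^{1/p}. \tag{26}$$
For the last bound, the levels $\tau<q$ contribute functions bounded by $q$ with mass at most $\eta$. The levels $\tau\ge q$ contribute $(f-q)_+$ to $g_-$, and $\|(f-q)_+\|_p\le\|f^*-Q^*\|_p$.

The relations (26) are invariant under $\mathcal G$. Apply to all these functions the element $\gamma$ that Section 5 provides for $g$, and omit it from the notation. By (2), $W(g-Q)\le(1-c)A(g)$ for a fixed $c\in(0,1)$.

Since $W$ is a nonnegative quadratic form, $W(a+b)\le(1+c)W(a)+(1+c^{-1})W(b)$. For $\eta_0$ small, (4) and (26) therefore give
$$W(f-Q)\le(1-c^2)A(g)+C\eta^2+\tfrac12T(g_-)+\tfrac12T(g_+).$$
Since $\phi$ is bounded, $A(f)\ge A(g)+T(g_-)-T(g_+)-C\eta$. By (2) and (26),
$$H(f)-H(Q)\ge c^2A(g)+\tfrac12T(g_-)-\tfrac32\eta\,T(f)-C\eta .$$
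Put $b=A(g)+T(g_-)+\eta$. By (7), $T(f)\le T(g)+T(g_-)\le b+C$. After decreasing $\eta_0$, we obtain
$$H(f)-H(Q)+C\eta\ge c'b.$$
On the other hand, (8) and (26) give
$$\|f-Q\|_{\rm kin}\le\|g-Q\|_{\rm kin}+\eta+2T(g_-)+2\eta T(f)\le C(\sqrt b+b).$$
Hence $\omega(\|f-Q\|_{\rm kin})\le Cb$, which proves Theorem 2. ∎

*Proof of the Corollary.* For (i), apply Theorem 2 to $f(t)$. The bound on $\varepsilon$ follows from $H(f_0)-H(Q)\le A(f_0)\le C\|f_0-Q\|_{\rm kin}$.

For (ii), let $N=\|f(t)^\gamma-Q\|_{\rm kin}$, with $\gamma$ from Theorem 2. The ratio $H/T$ is invariant under $\mathcal G$, and $T(f(t)^\gamma)\le T(Q)+N$. Hence $\omega(N)\le C\varepsilon(t)(1+N)$. If $\varepsilon(t)$ is small, this forces $N\le1$ and then $N^2\le C\varepsilon(t)$. Otherwise choose $\gamma$ with $T(f(t)^\gamma)=T(Q)$, for which the distance is bounded by a constant. ∎

**Remark.** The distance in [1] also contains $\int j(|f-Q|)$, where $j$ is convex and doubling and $s+j(s)\ge cs^3$. Closeness of $f_0$ to $Q$ in that distance implies (3). Splitting at $f=2q$ gives
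$$\int j(|f-Q|)\le C\|f-Q\|_1+C\int j((f-q)_+).$$
The last integral is conserved and is at most $\int j(|f_0-Q|)$. So the Corollary also gives stability in the distance of [1]. In the pure case, $|T(f(t)^\gamma)-T(Q)|\le N$ shows that, for small $\varepsilon(t)$, our dilation agrees with the one in [1] up to a factor $1+O(\sqrt{\varepsilon(t)})$.

## 7. Proof of Theorem 3

By (4), $\kappa_*>0$. It is finite because $f_0$ has a compactly supported rearrangement. Uniqueness follows from Theorem 1, since two equimeasurable monotone equilibria minimize $H$ on the same class.

**Necessity.** Let $Q\sim f_0$ be a monotone equilibrium. In the pure case, $H\ge0=H(Q)$ on the class, so $\kappa=\kappa_*$. If $\lambda_1<2$, Theorem 1 and (7) give
$$T-\kappa W_\circ\ge H\ge cT-C$$
on the class. Apply this to $f(\sigma x,v/\sigma)$ and let $\sigma\to\infty$. We get $\kappa W_\circ\le(1-c)T$, so $\kappa<\kappa_*$.

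**Sufficiency.** Let $H_0$ be the infimum of $H$ on the class. Put $q=\|f_0\|_\infty$ and $m(\tau)=|\{f_0>\tau\}|$.

*A limit of a minimizing sequence.* Suppose $\lambda_1<2$ and $\kappa<\kappa_*$. Then $K\le\kappa'|x|^{-2}+C$ for some $\kappa'<\kappa_*$, so $H\ge cT-C$ on the class. Dilating with $\sigma\to0$ shows that $H_0<0$. In the pure case with $\kappa=\kappa_*$, we have $H_0=0$, and there is a minimizing sequence with $T=1$.

In both cases we obtain a minimizing sequence with $T(f_n)\le C$ and $W(f_n)\ge c>0$. These properties survive symmetric decreasing rearrangement in $v$ and then in $x$. So we may assume that $f_n$ is a nonincreasing function of $|x|$ and of $|v|$. By Helly's selection theorem, a subsequence converges a.e. to some $f$. Fatou's lemma gives $m_f\le m$ and $T(f)\le\liminf T(f_n)$.

The bounds $f_n\le q$ and $T(f_n)\le C$ imply that $\rho_{f_n}\to\rho_f$ in $L^1_{\rm loc}$ and that $\rho_{f_n}$ is bounded in $L^{1+2/d}$. Radial monotonicity gives $\rho_{f_n}\le C|x|^{-d}$. Hence $\rho_{f_n}\to\rho_f$ in $L^s$ for $1<s<1+2/d$. This range contains all the HLS exponents $2d/(2d-\lambda_i)$. So $W(f_n)\to W(f)$, and therefore $f\ne0$ and $H(f)\le H_0$.

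*The limit is an equilibrium.* We rearrange with respect to the particle energy, as in [2] and the physics literature credited there. Let $\phi=\phi_f$ and $e=|v|^2/2+\phi$. The function $\phi$ is radial and nondecreasing. By HLS its $i$-th term lies in $L^{2d/\lambda_i}$. So $\phi\in L^d_{\rm loc}$, and $\phi\to0$ at infinity. Since $f\ne0$, also $\phi\le-c(1+|x|)^{-2}$.

It follows that
$$|\{e<y\}|=|B_1|\int\big(2(y-\phi)\big)_+^{d/2}\,dx$$
is finite and continuous for $y<0$, and strictly increasing where it is positive. It tends to $0$ as $y\to-\infty$ and to $\infty$ as $y\uparrow0$. For $0\le\tau<q$, define $e_\tau\le e_0<0$ by $|\{e<e_\tau\}|=m(\tau)$, and put
$$Q=\int_0^q\mathbf 1_{\{e<e_\tau\}}\,d\tau.$$
Then $Q\sim f_0$, and $Q$ is a nonincreasing function of $e$. Its density is supported in a ball $B$, with $\rho_Q\le C|\phi|^{d/2}$ and $T(Q)\le C\int_B|\phi|^{1+d/2}<\infty$. Moreover,
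$$\int e\,(f-Q)=\int_0^q\Big[\int_{\{f>\tau\}\triangle\{e<e_\tau\}}|e-e_\tau|+e_\tau\,\big(m_f(\tau)-m(\tau)\big)\Big]d\tau\ge0,$$
with equality only if $f=Q$. Expanding $H$ around $f$,
$$H_0\le H(Q)=H(f)-\int e\,(f-Q)-W(f-Q)\le H_0-\int e\,(f-Q).$$
Hence $f=Q$ and $\phi=\phi_Q$.

*Compact support.* It remains to show that $\phi$ is bounded, since $|v|^2\le2|\phi|$ where $Q>0$. Suppose $\rho_Q\in L^s$ with $0<1-1/s<2/d$. Then HLS gives $\phi\in L^{s_1}_{\rm loc}$ with $1/s_1=1/s-(d-2)/d$. Since $\rho_Q\le C|\phi|^{d/2}\mathbf 1_B$, we get $\rho_Q\in L^{\tilde s}$ with
$$1-\frac1{\tilde s}=\frac d2\Big(1-\frac1s\Big).$$
Start from an $s>1$ close to $1$, chosen so that no iterate has $1-1/s=2/d$. After finitely many steps $1-1/s>2/d$. Hölder's inequality then shows that $\phi$ is bounded. So $Q$ is a monotone equilibrium. ∎

## References

1. M. Lemou, F. Méhats, C. Rigault, *Stable ground states and self-similar blow-up solutions for the gravitational Vlasov–Manev system*, arXiv:1006.0070.
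2. M. Lemou, F. Méhats, P. Raphaël, *Orbital stability of spherical galactic models*, Invent. Math. 187 (2012); arXiv:1007.4095.
3. M. Lemou, *Extended rearrangement inequalities and applications to some quantitative stability results*, Comm. Math. Phys. 348 (2016).
4. M. Iacobelli, *On the local uniqueness of steady states for the Vlasov–Poisson system*, arXiv:1701.00262.
5. C. Rigault, *Stability of isotropic steady states for the relativistic Vlasov–Poisson system*, arXiv:1303.6140.
6. V. Calvez, J. A. Carrillo, F. Hoffmann, *Uniqueness of stationary states for singular Keller–Segel type models*, Nonlinear Anal. 205 (2021).
7. M. G. Delgadino, X. Yan, Y. Yao, *Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations*, arXiv:1908.09782.
8. J. A. Carrillo, S. R. Charles, G.-Q. G. Chen, D. Yuan, *Nonlinear stability and instability of finite-energy solutions of the compressible Euler–Riesz equations with general pressure laws*, arXiv:2607.26782.
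9. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.
10. W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).
11. *NIST Digital Library of Mathematical Functions*.
12. X. Yan, Y. Yao, *Sharp stability for the interaction energy*, Arch. Ration. Mech. Anal. 246 (2022).
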